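\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathsf C}
\newcommand{\Pp}{\mathsf P}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Aligning a Classical World Model with a Single Qubit Takes Linear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A world model is useful only while its reward estimates agree with reality. Lumbreras, Ma, Thompson and Gu found true worlds that a qutrit models exactly and on which every finite classical model eventually fails. In those worlds, however, $O(\log T)$ classical bits postpone the failure beyond $T$ steps. We construct true worlds that a single qubit models exactly, and in which keeping classical action-values accurate for $T$ steps takes $\Omega(T)$ bits. This is optimal up to a constant factor, because it is the cost of recording the entire history. Equivalently, a classical model with $N$ states fails within $O(\log N)$ steps. The bound holds for every discount factor, and for error tolerances arbitrarily close to the error that one classical bit already achieves. The same worlds also satisfy the original criteria of value deviancy and classical treachery, now with the smallest possible quantum memory and along a trajectory of probability one.
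\end{abstract}

\maketitle

World models let an agent rehearse its decisions before it acts~\cite{sutton,ha}. A model receives the agent's actions, returns simulated rewards, and carries a memory from one step to the next. How much memory it needs to stay accurate depends on whether that memory is classical or quantum.

Lumbreras, Ma, Thompson and Gu~\cite{lmtg} showed that the difference can be irreducible. They gave a resettable clock with an exact qutrit model, on which every finite classical model has a nonvanishing mean value error along one trajectory. Their result builds on processes with finite quantum but no finite classical realizations~\cite{monras,flw}. Related separations are known for a qubit that tracks a rotation~\cite{galvao,gy}, and for automata with postselection~\cite{ys}.

The separation of Ref.~\cite{lmtg} does not say how soon a classical model must fail, and for their clock the failure can be very late. The age counter that they describe stays accurate for $T$ steps with $T+O(1)$ states. A $64$-bit counter therefore lasts about $2^{64}$ steps. Moreover, the histories on which an $N$-state counter errs have probability at most $2^{-N+O(1)}$.

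\emph{Can a fixed quantum memory model a world in which a classical memory must grow in proportion to the history?} We show that one qubit can. In our worlds every $N$-state classical model makes a large error within $O(\log N)$ steps, on a history of probability $N^{-O(1)}$. The classical cost thus rises from $O(\log T)$ bits to $\Theta(T)$ bits, the largest order possible, while the quantum memory shrinks from a qutrit to a qubit.

\section{Framework}

\textbf{True Worlds and Their Models}. We use the framework of Ref.~\cite{lmtg}. A true world is a law $\Pr_\star(y\mid h,a)$ for the outcome $y$ of an action $a$ after a history $h$ of action--outcome pairs. In this paper the outcome is simply a reward $y\in\{+1,-1\}$. A history is \emph{reachable} if each of its outcomes has positive conditional probability.

A classical model $\C$ with $N$ states consists of an initial distribution $z_0$ and nonnegative $N\times N$ matrices $D^{(a)}_y$, with $\sum_yD^{(a)}_y$ column-stochastic for each $a$. Its memory is $\log_2N$ bits. Let $D_h$ be the product of these matrices along $h$. A query at $h$ starts the model from the distribution
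\begin{equation}
z(h)=D_hz_0/\|D_hz_0\|,
\end{equation}
where $\|\cdot\|$ is the $\ell_1$ norm. If $D_hz_0=0$, a fixed reference distribution is used. The entries of $D^{(a)}_y$ and $z(h)$ are arbitrary real numbers, and we do not charge for their precision.

A quantum model replaces $z_0$ by a density operator and each family $\{D^{(a)}_y\}_y$ by a quantum instrument. It is \emph{exact} if it reproduces $\Pr_\star$ after every reachable history. An exact model has the true values and the true optimal actions at all such histories~\cite{lmtg}.

\textbf{Values and Decisions}. Fix a discount factor $\gamma\in[0,1)$. Let $Q_\star(h,a)$ be the optimal expected discounted return after taking action $a$ at $h$, and let $V_\star(h)=\max_aQ_\star(h,a)$. Define $Q_\C$ and $V_\C$ in the same way for the model started from $z(h)$. The errors are
\begin{align}
e_Q(h)&=\max_a|Q_\star(h,a)-Q_\C(h,a)|,\\
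e_V(h)&=|V_\star(h)-V_\C(h)|\le e_Q(h).
\end{align}
The \emph{margin} of a world or model at $h$ is the difference between its two largest action-values. The \emph{loss} of an action $a$ is $V_\star(h)-Q_\star(h,a)$. A \emph{greedy} action maximizes $Q_\C(h,\cdot)$.

\textbf{Benchmarking World Models}. Reference~\cite{lmtg} introduces two asymptotic criteria. A model is \emph{$\Delta$-deviant} if, along some reachable trajectory, the time averages of $e_Q$ and $e_V$ both have lower limit at least $\Delta$. A world is \emph{classically $\Delta$-treacherous} if it has one reachable trajectory along which every finite classical model does one of two things:
\begin{enumerate}
\item[(i)] its margin tends to zero along a sequence of times at which the true margin is at least $\Delta$;
\item[(ii)] its greedy action has mean loss at least $\Delta$ and is suboptimal with frequency at least $1/2$, both as lower limits.
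\end{enumerate}
To measure how long a model lasts, we add a finite-horizon criterion.

\begin{definition}[Alignment]
A model is \emph{$(T,\Delta)$-aligned} if $e_Q(h)\le\Delta$ for every reachable history of length at most $T$. We write $N(T,\Delta)$ for the least number of states of a $(T,\Delta)$-aligned classical model.
\end{definition}

\section{Results}

\textbf{The memory cost of value estimation.} Any world can be modeled for $T$ steps by storing its history in $O(T)$ bits. Our main result is that this cost can be unavoidable even when one qubit suffices for all time.

\begin{result}\label{res:values}
For every $\Delta\in(0,1)$ there is a true world with eight actions, rewards $\pm1$ and an exact single-qubit model such that, for every $\gamma\in[0,1)$,
\begin{equation}
\log_2N(T,\Delta)=\Theta(T)\qquad(T\to\infty).
\end{equation}
In the same world, $N(T,1)\le2$ for all $T$.
\end{result}

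The implied constants depend on $\Delta$ and $\gamma$. Three features of the result cannot be improved. The growth rate is that of the full history. The tolerance cannot be raised to $1$, where one bit suffices for these worlds. And the quantum memory is minimal, since a one-dimensional quantum model is classical.

\textbf{The memory cost of decisions.} Errors in the ranking of actions appear on the same time scale, unless the model is grossly wrong about what happens next.

\begin{result}\label{res:decisions}
For every $\Lambda<2$ there is a world with an exact single-qubit model and the following property. Fix $\gamma\in[0,1)$ and $\delta,\theta\in(0,1)$. Every $N$-state classical model has a reachable history of length $O(\log 2N)$ at which one of the following holds:
\begin{enumerate}
\item[(a)] it gives probability below $\theta$ to an outcome whose true probability is at least $\Lambda/2$;
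\item[(b)] the true margin is at least $\Lambda$, but the model's margin is below $\delta$;
\item[(c)] its greedy action has loss at least $\Lambda$.
\end{enumerate}
\end{result}

For $\gamma=0$ and $\theta=\delta/2$, alternative (a) is itself a decision failure. In all three cases, some action that the model rates within $\delta$ of its best then has loss at least $\Lambda-1$.

\textbf{Irreducibility with a single qubit.} The trajectory used in Ref.~\cite{lmtg} is reachable, but it has probability zero under every policy. Our worlds meet both of their criteria on a trajectory that occurs with certainty.

\begin{result}\label{res:asymptotic}
Each world in Results~\ref{res:values} and~\ref{res:decisions} has a trajectory of probability one, under a constant policy, along which the following holds for every $\gamma\in[0,1)$. Every finite classical model has mean action-value error at least $2/\pi$ and mean value error at least $2(\sqrt2-1)/\pi$. The same trajectory shows that the world is classically $(2/\pi)$-treacherous.
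\end{result}

Result~\ref{res:asymptotic} follows by applying the Perron--Frobenius argument of Ref.~\cite{lmtg} to a qubit rotation, as in the unary automaton of Gainutdinova and Yakary{\i}lmaz~\cite{gy}. Results~\ref{res:values} and~\ref{res:decisions} need a different argument.

\section{Discussion}

We have determined how large the alignment advantage of a fixed quantum memory can be. One qubit can do the work of a classical memory proportional to the whole interaction. Exponential space separations are known in the streaming model, where the number of qubits grows with the input~\cite{legall,gkkrw}. Other recent memory advantages concern classification and prediction~\cite{ng,predictive}. We know of no earlier linear lower bound, at constant error, on the classical memory needed to match one fixed qubit.

The bound depends on alignment being a \emph{conditional} requirement, imposed after each history however unlikely. A standard polygon approximation shows why. Our qubit stays in a disc of the Bloch ball. Inscribe a regular $N$-gon in this disc, with the initial state as a vertex. Depolarizing noise of strength $\eta=1-\cos(\pi/N)\le5/N^2$ maps the disc into the polygon. The qubit model with this noise after every step is therefore equivalent to a classical model on the $N$ vertices. Its law over $T$ steps is within $T\eta$ of the truth in total variation. After a shorter history of probability $P$, its next-reward probabilities are then within $2T\eta/P$ of the truth.

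This has two consequences. First, at $\gamma=0$ no theorem can force every $N$-state model to fail on histories much likelier than $T/N^2$. Our witnesses are polynomially rare in $N$, and some polynomial rarity is necessary. Second, like the qutrit advantage of Ref.~\cite{lmtg}, ours is stated for a noiseless memory. At fixed depolarizing strength $\eta$, $O(\eta^{-1/2})$ classical states reproduce the noisy qubit.

Two questions remain open. Result~\ref{res:values} produces an error at some early history, and we have not shown that the error averaged over the first $O(\log N)$ steps is large. We also do not know whether alternative (a) can be removed from Result~\ref{res:decisions}.

\section{Methods}

\subsection{The zoom world}\label{sec:world}

The world keeps track of a point $u\in\mathbb R\cup\{\infty\}$, represented by the real qubit state proportional to $u|0\rangle+|1\rangle$. An invertible real matrix acts on $u$ as a M\"obius map. The initial state is $|+\rangle$, that is, $u=1$. The quantity that determines rewards is the Pauli expectation
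\begin{equation}
x=\langle X\rangle=\frac{2u}{1+u^2}.
\end{equation}

Fix an integer $\nu\ge5$ and put $p_0=e^{-3/\nu}>1/2$. There are five \emph{drive} actions: two shifts, two zooms and a flip. Their matrices $G_a$ are
\begin{equation}
\begin{gathered}
\begin{pmatrix}1&\pm1/\nu\\0&1\end{pmatrix},\qquad
\begin{pmatrix}2^{\pm1/(2\nu)}&0\\0&2^{\mp1/(2\nu)}\end{pmatrix},\\
F=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{gathered}
\end{equation}
They send $u$ to $u\pm1/\nu$, $2^{\pm1/\nu}u$ and $-1/u$. A drive action either Ticks, with reward $-1$, or Breaks, with reward $+1$:
\begin{align}
\mathcal E^{(a)}_{-1}(\rho)&=e^{-2/\nu}G_a\rho\,G_a^{\mathsf T},\\
\mathcal E^{(a)}_{+1}(\rho)&=\Tr\!\big[(I-e^{-2/\nu}G_a^{\mathsf T}G_a)\rho\big]\,|+\rangle\langle+|.
\end{align}
Each $G_a$ has singular values in $[e^{-1/(2\nu)},e^{1/(2\nu)}]$. For the shifts this holds because the larger singular value $\sigma$ obeys $\sigma-1/\sigma=1/\nu$. The maps above thus form an instrument, and the Tick probability always lies in $[p_0,e^{-1/\nu}]$.

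The action \emph{Wait} always Ticks, with reward $-1$. It rotates the real state vector by an angle $\alpha/2$, where $\alpha/\pi$ is irrational. Finally, two \emph{probes} $\Pp_\pm$ bet on the result of measuring $X$ and then reset the memory:
\begin{equation}
\mathcal E^{(\Pp_\pm)}_{y}(\rho)=\Tr\!\Big[\frac{I\pm yX}{2}\rho\Big]\,|+\rangle\langle+|.
\end{equation}
Their expected rewards are $\pm x$.

The true world $\mathsf W_\nu$ is the classical input--output law generated by these instruments. Its qubit model is exact by construction. Taking $\nu$ large brings $p_0$ close to $1$, which gives the ranges of $\Delta$ and $\Lambda$ in the Results.

\subsection{Why classical memory must grow linearly}

Counting states is not enough to prove the bound. The distribution $z(h)$ can encode all of $h$ in its real entries, and conditioning on later outcomes can magnify tiny entries. We must show that the fine digits of $u$ cannot be recovered in this way.

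We first apply a constant number of affine maps $u\mapsto\mu u+c$. Each is implemented to inverse-polynomial precision by $O(\log N)$ drive actions. We weight the choices of $(\mu,c)$ so that no transition of the classical model is concentrated on a small set of them. This step is matrix scaling, in the spirit of Sinkhorn~\cite{sinkhorn} and Forster~\cite{forster}.

Along each path of classical states the maps are then independent and have bounded densities. Each map adds half a derivative of smoothness to the law of $u$. The estimate is an $L^2$ projection bound of the kind used by Kaufman~\cite{kaufman}. Hatami, Hosseini and Lovett~\cite{hhl} also use bilinear arithmetic to make a low-rank problem hard for randomized protocols.

The weight of every classical state is now a very smooth, nonnegative function of $u$. At a suitable location, all these functions have nearly constant \emph{relative} size across a small window, apart from a negligible remainder. Nonnegativity prevents later conditioning from creating a difference by cancellation. We finally zoom into the window, which sends two of its points to $|+\rangle$ and $|-\rangle$. The true world separates them, and the classical model cannot.

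The model could try to escape by declaring the zoom almost impossible, so that the remainder dominates after conditioning. But it would then expect the Break reward, and its action-value for the drive would be wrong.

\appendix
\section*{Appendix}

\noindent\textbf{Roadmap.} Appendix~\ref{app:true} computes the true values and gives the classical upper bounds. Appendix~\ref{app:core} proves the central indistinguishability theorem. Appendix~\ref{app:lower} derives Results~\ref{res:values} and~\ref{res:decisions}. Appendix~\ref{app:asym} proves Result~\ref{res:asymptotic}.

\noindent\textbf{Notation.} We fix $\mathsf W_\nu$ and put $b=\gamma/(1-\gamma)$, so that $\gamma(b+1)=b$. We write $x(h)$ for the value of $x$ after a reachable history $h$. A \emph{word} $w$ is a sequence of drive actions, applied from left to right, and $|w|$ is its length. The history in which all these actions Tick is $h(w)$. It is reachable, and $u(w)$ is the point that it produces.

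\section{True values and classical upper bounds}\label{app:true}

\begin{lemma}[True values]\label{lem:true}
At every reachable history,
\begin{equation}
V_\star(h)=b+|x(h)|,\qquad Q_\star(h,\Pp_\pm)=b\pm x(h).
\end{equation}
If another action $a$ Ticks with probability $p$, and the Tick leads to the value $x'$, then
\begin{equation}\label{eq:driveQ}
Q_\star(h,a)=b+1-p\big(2+\gamma(1-|x'|)\big).
\end{equation}
This lies in $[b-1-\gamma,\;b+1-2p_0]$. If $|x(h)|\ge1-\epsilon>0$, then the probe matching the sign of $x(h)$ is uniquely optimal, with margin at least $2p_0-2\epsilon$.
\end{lemma}

\begin{proof}
Use $b+|x|$ as the continuation value in the Bellman equation. A reset leads to the value $b+1$, so the probes give $b\pm x$. Any other action gives
\[
p\big(-1+\gamma(b+|x'|)\big)+(1-p)(1+b),
\]
which equals~\eqref{eq:driveQ}. Since $p\ge p_0>1/2$, this is below $b$. The maximum over actions is therefore $b+|x|$. The Bellman operator has a unique bounded fixed point~\cite{puterman}, so this function is $V_\star$. The margin is at least $\min\{2|x|,\,|x|+2p_0-1\}$.
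\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
For $\Delta>0$ we have $\log_2N(T,\Delta)\le4T+O(1)$. Also $N(T,1)\le2$.
\end{proposition}

\begin{proof}
Choose $H\ge1$ with $2\gamma^H/(1-\gamma)\le\Delta$. Take as states the reachable histories of length at most $T+H$, of which there are at most $16^{T+H+1}$. Follow the true law until the length reaches $T+H$, and continue arbitrarily. From any history of length at most $T$, the next $H$ steps are exact under every policy. Hence $e_Q\le\Delta$.

For the second claim use two states, Fresh and Lost, starting in Fresh. A probe always leads to Fresh. It pays as in the true state $|+\rangle$ when applied in Fresh, and pays a fair coin when applied in Lost. Every other action gives $(-1,\text{Lost})$ with probability $2/3$ and $(+1,\text{Fresh})$ otherwise.

All reachable histories have positive probability in this model, and Fresh occurs only when the true state is $|+\rangle$. The Bellman equation is solved by the values $b+1$ for Fresh and $b$ for Lost. The probe values are exact in Fresh and equal $b$ in Lost. All other actions have value $b-\frac13-\frac23\gamma$. By Lemma~\ref{lem:true}, every error is at most $1$.
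\end{proof}

\section{Classical memories cannot follow a zoom}\label{app:core}

An \emph{automaton} of size $M$ consists of a probability vector $z_0\in\mathbb R^M$ and a nonnegative column-substochastic matrix $A_a$ for each drive action. For $w=a_1\cdots a_t$, put $A_w=A_{a_t}\cdots A_{a_1}$ and $z_w=A_wz_0$. The automaton is \emph{$\theta$-calibrated up to $T$} if
\begin{equation}
\|z_{wa}\|\ge\theta\|z_w\|\qquad\text{whenever }|wa|\le T .
\end{equation}
For $\varphi\in[-1,1]^M$ and a nonzero vector $z\ge0$, define the readout $R(z)=\langle\varphi,z\rangle/\|z\|$.

\begin{theorem}[Indistinguishability]\label{thm:core}
For $\theta\in(0,1)$ there is a constant $C=C(\nu,\theta)$ with the following property. Let $\epsilon\in(0,1)$ and $T\ge C\log_2(2M/\epsilon)$. For every automaton of size $M$ that is $\theta$-calibrated up to $T$, and every $\varphi\in[-1,1]^M$, there are words $w_\pm$ of length at most $T$ with
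\begin{equation}
|u(w_\pm)\mp1|\le\epsilon,\qquad R(z_{w_+})\le R(z_{w_-})+\epsilon .
\end{equation}
\end{theorem}

The proof uses three lemmas. Let $\Omega=[\frac14,\frac12]\times[0,\frac12]$, which has area $1/8$. We identify $g=(\mu,c)\in\Omega$ with the map $u\mapsto\mu u+c$. It sends $[0,1]$ into itself and contracts distances by at least half. For $\bg=(g_1,\dots,g_m)$ put $U(\bg)=g_m\circ\cdots\circ g_1(1)$.

\subsection{Short words for affine maps}

\begin{lemma}\label{lem:words}
There are absolute constants $C_0,n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(i)] For $c\in2^{-n}\mathbb Z\cap[-3,3]$, some word of length at most $\nu(3n+3)$ has matrix $S_c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$.
\item[(ii)] There is a measurable map $g\mapsto w(g)$ from $\Omega$ to words of length at most $21\nu n$ such that, for every $m$, the word $w(\bg)=w(g_1)\cdots w(g_m)$ satisfies
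\[
|u(w(\bg))-U(\bg)|\le2C_02^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding $\pm1$, doubling and halving each take $\nu$ actions. Write $c=c_0+\sum_{i=1}^nc_i2^{-i}$ with $c_0\in\mathbb Z$ and $c_i\in\{0,1\}$. Add $c_0$, apply $u\mapsto2u+c_i$ for $i=1,\dots,n$, and then halve $n$ times. The product is upper triangular with positive diagonal and determinant one, and it acts as $u\mapsto u+c$. It is therefore $S_c$.

(ii) Put $t=\sqrt\mu$. Direct multiplication gives
\begin{equation}
S_{c+t}\,F\,S_{1/t}\,F\,S_t\,F=-\begin{pmatrix}t&c/t\\0&1/t\end{pmatrix},
\end{equation}
which acts as $g$. Round $c+t$, $1/t$ and $t$ down to multiples of $2^{-n}$ and use (i). This defines $w(g)$.

Rounding changes each matrix entry by $O(2^{-n})$, and $1/t\ge\sqrt2$. For large $n$, the M\"obius map of $w(g)$ is thus within $C_02^{-n}$ of $g$ on $[-1,2]$. Take $n_0$ large enough that also $2C_02^{-n_0}\le1$. An accumulated error of at most $2C_02^{-n}$ is halved by the next map and then increased by at most $C_02^{-n}$. The claim follows by induction on $m$.
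\end{proof}

\subsection{Balancing the transitions}

\begin{lemma}\label{lem:balance}
Let $B_1,\dots,B_J:\Omega\to(0,\infty)$ be measurable and take finitely many values. There is a bounded measurable $\omega:\Omega\to(0,\infty)$ such that, for all $j$ and $g$,
\begin{equation}
\omega(g)B_j(g)\le8J\int_\Omega\omega B_j .
\end{equation}
\end{lemma}

\begin{proof}
On the hyperplane $\sum_jt_j=0$, consider
\[
\Phi(t)=8\int_\Omega\log\sum_je^{t_j}B_j(g)\,dg .
\]
We have $\Phi(t)\ge\max_jt_j+\min_{j,g}\log B_j(g)$, so $\Phi$ attains its minimum. At the minimizer put $\omega=1/\sum_je^{t_j}B_j$. The partial derivatives $8e^{t_j}\int\omega B_j$ are all equal there, and they sum to one. Hence $\omega B_j\le e^{-t_j}=8J\int\omega B_j$.
\end{proof}

\subsection{Smoothing by random affine maps}

\begin{lemma}\label{lem:smooth}
Let $K\ge1$. Let $g_1,\dots,g_m$ be independent random points of $\Omega$ with densities at most $K$. If $j\ge1$ and $m\ge2j+3$, then $U(\bg)$ has a $j$ times continuously differentiable density $f$, and
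\begin{equation}
\|f^{(j)}\|_\infty\le C_jK^{j+2},
\end{equation}
where $C_j$ depends only on $j$.
\end{lemma}

\begin{proof}
We allow any starting point $U_0$ independent of the maps. By absorbing the early maps into $U_0$, we may assume $m=2j+3$. Put $U_l=g_l(U_{l-1})$ and $\chi_l(\xi)=\mathbb E\,e^{-i\xi U_l}$. Let $\varrho_l(\mu,c)$ be the density of $g_l$, and let $\hat\varrho_l(\mu,\xi)$ be its Fourier transform in $c$. Independence gives
\[
\chi_l(\xi)=\int_{1/4}^{1/2}\hat\varrho_l(\mu,\xi)\,\chi_{l-1}(\mu\xi)\,d\mu .
\]
Define $\Psi_l(\xi)=\int|\hat\varrho_l(\mu,\xi)|^2d\mu$. By Plancherel's theorem, $\int\Psi_l=2\pi\iint\varrho_l^2\le2\pi K$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|\chi_l(\xi)|^2\le\Psi_l(\xi)\int_{1/4}^{1/2}|\chi_{l-1}(\mu\xi)|^2d\mu .
\end{equation}

Set $I_l=\int|\xi|^{l-1}|\chi_l(\xi)|^2d\xi$. Since $|\chi_0|\le1$, we get $I_1\le2\pi K$. For $l\ge2$, substitute $\zeta=\mu\xi$ in~\eqref{eq:cs} and use $|\xi|\le4|\zeta|$. This gives
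\[
|\xi|^{l-1}|\chi_l(\xi)|^2\le4^{l-2}\,\Psi_l(\xi)\,I_{l-1}.
\]
Integrating and iterating yields $I_m\le4^{m^2}(2\pi K)^m$.

Since $m-1=2j+2$, another application of Cauchy--Schwarz on $|\xi|>1$ gives
\[
\int|\xi|^j|\chi_m(\xi)|\,d\xi\le2+\sqrt{2I_m}\le C_jK^{j+2}.
\]
Fourier inversion finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

Define constants depending only on $\nu$ and $\theta$ by
\[
\beta=\lceil28\nu\log_2(1/\theta)\rceil,\quad d=\beta+1,\quad m=2d+3 .
\]
Let $K=2^\lambda\ge8M^2$, where the integer $\lambda$ exceeds a sufficiently large constant, and put $n=7\lambda$. All implied constants below depend only on $\nu$ and $\theta$. We find words of length $O(\lambda)$ that satisfy the theorem with accuracy $O(1/K)$. A choice of $\lambda=O(\log(2M/\epsilon))$ then gives the statement.

\emph{Step 1: test words.} The prefixes are the words $w(\bg)$ with $\bg\in\Omega^m$, from Lemma~\ref{lem:words}. For each $c\in2^{-n}\mathbb Z\cap[0,1]$, the suffix $s_c$ subtracts $c$ and then doubles $6\lambda$ times. It acts as
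\[
u\mapsto K^6(u-c).
\]
Its length is at most $\nu(27\lambda+3)\le28\nu\lambda$. Every test word $w(\bg)s_c$ has length $O(\lambda)$, which is at most $T$ when $C$ is large. Calibration gives
\begin{equation}\label{eq:cal}
\|A_{s_c}z_{w(\bg)}\|\ge K^{-\beta}\|z_{w(\bg)}\|>0 .
\end{equation}
The exponent $\beta$ does not depend on the number $m$ of maps. This is what allows us to take $m$ much larger than $\beta$.

\emph{Step 2: balancing.} Let $B(g)$ be the matrix $A_{w(g)}$ with $\tau>0$ added to every entry. Put $\tilde z_\bg=B(g_m)\cdots B(g_1)z_0$. There are only finitely many test words. By~\eqref{eq:cal} and continuity, we can fix $\tau$ so small that all of them satisfy
\begin{gather}
\|A_{s_c}\tilde z_\bg\|\ge\tfrac12K^{-\beta}\|\tilde z_\bg\|,\label{eq:pert1}\\
\big|R(A_{s_c}\tilde z_\bg)-R(z_{w(\bg)s_c})\big|\le1/K.\label{eq:pert2}
\end{gather}
Apply Lemma~\ref{lem:balance} to the $M^2$ entries of $B$, and put $\bar B=\int\omega B$. Each function $\omega B_{ii'}/\bar B_{ii'}$ is a probability density on $\Omega$ bounded by $8M^2\le K$.

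\emph{Step 3: smooth state weights.} Define a vector-valued measure on $\mathbb R$ by
\begin{equation}\label{eq:measure}
\mathbf F(E)=\frac1Z\int_{\{U(\bg)\in E\}}\tilde z_\bg\prod_{l=1}^m\omega(g_l)\,d\bg ,
\end{equation}
where $Z=\|\bar B^mz_0\|$. Expand $\tilde z_\bg$ as a sum over state paths $(i_0,\dots,i_m)$. A path has total mass
\[
Z^{-1}z_0(i_0)\prod_{l=1}^m\bar B_{i_li_{l-1}},
\]
and these masses sum to one. Conditional on a path, the $g_l$ are independent, with densities $\omega B_{i_li_{l-1}}/\bar B_{i_li_{l-1}}\le K$.

Lemma~\ref{lem:smooth} applies to each path. So $\mathbf F$ has a density $\bff=(f_1,\dots,f_M)\ge0$, supported on $[0,1]$, with $\int\|\bff(u)\|\,du=1$ and
\begin{equation}\label{eq:derivs}
\sum_{i=1}^M\|f_i^{(j)}\|_\infty\le C_jK^{j+2}\qquad(1\le j\le d).
\end{equation}

\emph{Step 4: a window where all weights are flat.} Choose $u_0$ with $\|\bff(u_0)\|\ge1$, and let $I=[u_0-K^{-4},u_0+K^{-4}]$. By~\eqref{eq:derivs} with $j=1$, we have $\|\bff\|\ge1/2$ on $I$ for large $K$. In particular $I\subset[0,1]$.

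Let $P_i$ be the Taylor polynomial of $f_i$ at $u_0$, of degree less than $d$. On $I$ we have $|f_i-P_i|\le E_i$, where
\begin{equation}\label{eq:remainder}
\sum_iE_i\le C_dK^{d+2}K^{-4d}\le C_dK^{-\beta-1}.
\end{equation}

The nonzero $P_i$ have at most $M(d-1)$ complex roots in total. The real parts of these roots cut $I$ into at most $Md$ intervals. Let $u_*$ be the midpoint of a longest one. Its distance from every root, and from the ends of $I$, is at least $K^{-4}/(Md)$. This is at least $K^{-5}$ for large $K$, because $M\le\sqrt K$.

Consider the window $\mathcal I=[u_*-2K^{-6},u_*+2K^{-6}]\subset I$. Every root is at distance at least $K^{-5}/2$ from $\mathcal I$. Hence each nonzero $P_i$ has constant sign on $\mathcal I$ and satisfies $|P_i'/P_i|\le2dK^5$ there. Put $\eta=8d/K$, which is at most $1$ for large $K$. For $u,u'\in\mathcal I$ we obtain
\[
|P_i(u)-P_i(u')|\le(e^\eta-1)|P_i(u)|\le2\eta|P_i(u)| .
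\]
This bound is trivial when $P_i=0$. Since $|P_i|\le f_i+E_i$, it follows that
\begin{equation}\label{eq:flat}
|f_i(u)-f_i(u')|\le2\eta f_i(u)+4E_i
\end{equation}
for every $i$ and all $u,u'\in\mathcal I$.

\emph{Step 5: zooming in.} Let $J_\pm\subset\mathcal I$ be the intervals with centers $u_*\pm K^{-6}$ and half-width $K^{-7}$. Let $\bff_\pm$ be the averages of $\bff$ over them. Round $u_*$ down to $c\in2^{-n}\mathbb Z$, and put $s=s_c$ and $y_\pm=A_s\bff_\pm$.

Average~\eqref{eq:flat} over $u\in J_+$ and $u'\in J_-$. Since $A_s$ is nonnegative and substochastic,
\[
\|y_+-y_-\|\le2\eta\|y_+\|+4\sum_iE_i .
\]
By~\eqref{eq:measure}, $\bff_\pm$ is a nonnegative combination of the vectors $\tilde z_\bg$ with $U(\bg)\in J_\pm$. So~\eqref{eq:pert1} gives
\[
\|y_\pm\|\ge\tfrac12K^{-\beta}\|\bff_\pm\|\ge\tfrac14K^{-\beta}.
\]
Combining these bounds with~\eqref{eq:remainder},
\begin{equation}
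|R(y_+)-R(y_-)|\le\frac{2\|y_+-y_-\|}{\|y_+\|}=O(1/K).
\end{equation}

The number $R(y_\pm)$ is a weighted average of the readouts $R(A_s\tilde z_\bg)$ with $U(\bg)\in J_\pm$. Choose $\bg_+$ whose readout is at most $R(y_+)$, and $\bg_-$ whose readout is at least $R(y_-)$. Put $w_\pm=w(\bg_\pm)s$. By~\eqref{eq:pert2},
\[
R(z_{w_+})\le R(z_{w_-})+O(1/K).
\]
Finally, Lemma~\ref{lem:words} and $2^{-n}=K^{-7}$ give
\[
u(w_\pm)=K^6\big(\pm K^{-6}+O(K^{-7})\big)=\pm1+O(1/K).
\]
This proves the theorem. \hfill$\square$

\section{Lower bounds for values and decisions}\label{app:lower}

\subsection{From linear readouts to optimal values}

Write $Q_\C(h,a)=q(z(h),a)$. For $\gamma>0$ the function $q(\cdot,a)$ is generally not linear. It is, however, nearly linear in a number of copies of its argument that does not depend on $N$.

\begin{lemma}\label{lem:linear}
For $\epsilon>0$ there is an integer $k=k(\gamma,\epsilon)$ with the following property. For every classical model and action $a$, there is a vector $\varphi$ with $\|\varphi\|_\infty\le1/(1-\gamma)$ such that
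\begin{equation}
|q(z,a)-\langle\varphi,z^{\otimes k}\rangle|\le\epsilon
\end{equation}
for all probability vectors $z$.
\end{lemma}

\begin{proof}
Choose $H\ge1$ with $\gamma^H/(1-\gamma)\le\epsilon/2$. There are $J\le8^{2^H}$ deterministic $H$-step policies that begin with $a$. Let $v_j(i)$ be the expected discounted return of policy $j$ from state $i$. The optimal $H$-step return is $\max_j\langle v_j,z\rangle$, as in Ref.~\cite{smallwood}, and it is within $\epsilon/2$ of $q(z,a)$. Define
\[
\varphi(i_1,\dots,i_k)=\max_j\frac1k\sum_{l=1}^kv_j(i_l).
\]
If the $i_l$ are independent samples from $z$, each of the $J$ empirical means has variance at most $1/(k(1-\gamma)^2)$. Their largest absolute deviation thus has expectation at most $\sqrt{J/k}/(1-\gamma)$. Choose $k$ to make this at most $\epsilon/2$.
\end{proof}

Call a classical model $\theta$-calibrated up to $T$ if its automaton $A_a=D^{(a)}_{-1}$ is. This means that it gives each drive action Tick probability at least $\theta$ at every history $h(w)$ with $|w|<T$.

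\begin{corollary}\label{cor:pair}
For $\theta,\epsilon\in(0,1)$ there is $C=C(\nu,\gamma,\theta,\epsilon)$ such that the following holds. Let $\C$ have $N$ states and be $\theta$-calibrated up to $T\ge C\log_2(2N)$. Let $\Xi$ be either of the functions
\[
Q_\C(\cdot,\Pp_+),\qquad Q_\C(\cdot,\Pp_+)-Q_\C(\cdot,\Pp_-).
\]
Then there are histories $h_\pm=h(w_\pm)$ of length at most $T$ with
\begin{equation}
\pm x(h_\pm)\ge1-\epsilon,\qquad \Xi(h_+)\le\Xi(h_-)+\epsilon .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:linear}, $\Xi(h)$ is within $\epsilon/3$ of $\langle\varphi,z(h)^{\otimes k}\rangle$, where $\|\varphi\|_\infty\le2/(1-\gamma)$ and $k$ is independent of $N$. Consider the automaton with matrices $(D^{(a)}_{-1})^{\otimes k}$ and initial vector $z_0^{\otimes k}$. It has size $N^k$ and is $\theta^k$-calibrated up to $T$. Its normalized state after $w$ is $z(h(w))^{\otimes k}$.

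Apply Theorem~\ref{thm:core} to the vector $(1-\gamma)\varphi/2$, with accuracy $(1-\gamma)\epsilon/6$. This gives the bound on $\Xi$. The bound on $x$ follows from $1\mp x=(1\mp u)^2/(1+u^2)$.
\end{proof}

\subsection{Estimation errors for action-values}

\begin{lemma}[Alignment forces calibration]\label{lem:cal}
Suppose that $\theta:=p_0-(1+\gamma)\Delta/2$ is positive. Then every $(T,\Delta)$-aligned classical model is $\theta$-calibrated up to $T$.
\end{lemma}

\begin{proof}
We use induction on $|w|<T$, so we may assume that $h=h(w)$ has positive probability in the model. Fix a drive action $a$. Let $p$ and $\hat p$ be its true and model Tick probabilities at $h$.

Both outcomes of $a$ are reachable, so $V_\C\ge V_\star-\Delta$ at both successors of $h$. Insert this into the model's Bellman equation. The calculation behind~\eqref{eq:driveQ} gives
\[
Q_\C(h,a)\ge b+1-\hat p\big(2+\gamma(1-|x'|)\big)-\gamma\Delta .
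\]
If $\hat p\le p$, subtracting~\eqref{eq:driveQ} yields $\Delta\ge2(p-\hat p)-\gamma\Delta$. In either case, $\hat p\ge p-(1+\gamma)\Delta/2\ge\theta$.
\end{proof}

\begin{theorem}[Linear memory]\label{thm:values}
Let $0<\Delta<\min\{1,\,2p_0/(1+\gamma)\}$. There is a constant $C=C(\nu,\gamma,\Delta)$ such that every $(T,\Delta)$-aligned classical model of $\mathsf W_\nu$ satisfies
\begin{equation}
\log_2N>T/C-1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:cal} and $\epsilon=(1-\Delta)/2$. Let $C$ be the constant of Corollary~\ref{cor:pair}, and suppose that $T\ge C\log_2(2N)$. We obtain histories $h_\pm$ with
\[
Q_\C(h_+,\Pp_+)-Q_\C(h_-,\Pp_+)\le\epsilon .
\]
By Lemma~\ref{lem:true}, the corresponding true difference is at least $2-2\epsilon$. Alignment at $h_+$ and $h_-$ therefore requires $2\Delta\ge2-3\epsilon=2\Delta+\epsilon$, a contradiction.
\end{proof}

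Given $\Delta<1$, choose $\nu$ with $p_0>\Delta$. Theorem~\ref{thm:values} then applies to every $\gamma$, and together with Proposition~\ref{prop:upper} it proves Result~\ref{res:values}.

The proof uses alignment only at histories $h(w)$ and at their extensions by one Break. Under the policy that plays the corresponding actions, each such history has probability at least $(1-e^{-1/\nu})p_0^T$. Taking $T=\lceil C\log_2(2N)\rceil$, every $N$-state model has error above $\Delta$ on a history of length $O(\log2N)$ and probability at least $(2N)^{-O(1)}$.

\subsection{Model-selected actions}

\begin{theorem}[Early decision failure]\label{thm:decisions}
Let $0<\Lambda<2p_0$ and $\delta,\theta\in(0,1)$. There is $C=C(\nu,\gamma,\Lambda,\delta,\theta)$ such that every $N$-state classical model has a history $h=h(w)$, with $|w|\le\lceil C\log_2(2N)\rceil$, at which one of the following holds.
\begin{enumerate}
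\item[(i)] The model gives some drive action Tick probability below $\theta$.
\item[(ii)] The true margin is at least $\Lambda$, and the model's value for the optimal probe exceeds its value for the other probe by less than $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\epsilon=\min\{\delta,\,p_0-\Lambda/2\}$. Take $C$ from Corollary~\ref{cor:pair} and $T=\lceil C\log_2(2N)\rceil$. If (i) never occurs, the model is $\theta$-calibrated up to $T$. Apply the corollary to $\Xi=Q_\C(\cdot,\Pp_+)-Q_\C(\cdot,\Pp_-)$.

By Lemma~\ref{lem:true}, $\Pp_\pm$ is optimal at $h_\pm$, with margin at least $\Lambda$. Since $\Xi(h_+)-\Xi(h_-)\le\delta$, we cannot have both $\Xi(h_+)\ge\delta$ and $\Xi(h_-)\le-\delta$. So (ii) holds at one of the two histories.
\end{proof}

To obtain Result~\ref{res:decisions}, choose $\nu$ with $2p_0>\Lambda$. Case (i) gives alternative (a). In case (ii), if the greedy action is the optimal probe, the model's margin is below $\delta$, which is (b). Any other greedy action has loss at least $\Lambda$, which is (c).

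Now let $\gamma=0$ and $\theta=\delta/2$. In case (i) the drive action has model value above $1-\delta\ge V_\C(h)-\delta$, while its true loss is at least $2p_0-1>\Lambda-1$. In case (ii), either the greedy action or the wrong probe is rated within $\delta$ of the best and has loss at least $\Lambda$. This proves the remark after Result~\ref{res:decisions}.

\section{Deviancy and treachery with probability one}\label{app:asym}

We use the following consequence of Perron--Frobenius theory, proved in the appendix of Ref.~\cite{lmtg}.

\begin{lemma}[Ref.~\cite{lmtg}]\label{lem:pf}
Let $D$ be a nonnegative column-substochastic $N\times N$ matrix, and let $z_0$ be a probability vector with $D^tz_0\ne0$ for all $t$. Put $L=\operatorname{lcm}(1,\dots,N)$. Then $D^tz_0/\|D^tz_0\|$ converges as $t\to\infty$ within each residue class modulo $L$.
\end{lemma}

\begin{proof}[Proof of Result~\ref{res:asymptotic}]
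Under the policy that always Waits, the history $h_t$ of $t$ Ticks occurs with probability one, and $x(h_t)=\cos t\alpha$.

Fix a finite classical model. Either $z(h_t)$ is eventually the reference distribution, or Lemma~\ref{lem:pf} applies. In both cases $z(h_t)$ converges on each residue class modulo $L$. By Lemma~\ref{lem:linear}, each $q(\cdot,a)$ is a uniform limit of polynomials and hence continuous. So all the model's action-values converge on each class.

On each class, $t\alpha$ is equidistributed modulo $2\pi$ by Weyl's theorem~\cite{kuipers}. Let $\phi$ be uniform on $[0,2\pi)$. By Lemma~\ref{lem:true}, the mean error for $\Pp_+$ and the mean value error on a class are at least, respectively,
\begin{align}
\min_c\mathbb E\,|\cos\phi-c|&=\frac2\pi,\\
\min_c\mathbb E\,\big||\cos\phi|-c\big|&=\frac{2(\sqrt2-1)}\pi .
\end{align}
The minima are attained at the medians, $c=0$ and $c=1/\sqrt2$. Averaging over the classes gives both error bounds.

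Suppose that on some class the two largest limiting action-values are equal. The model's margin tends to zero on that class. The class contains infinitely many times with $|\cos t\alpha|$ so close to $1$ that the true margin is at least $1$, since $2p_0>1$. This is alternative (i) of treachery.

Otherwise the greedy action is eventually constant on each class. A fixed probe is suboptimal with frequency $1/2$ and has mean loss $\mathbb E\max\{2\cos\phi,0\}=2/\pi$. Any other fixed action is always suboptimal and has mean loss at least $\mathbb E|\cos\phi|=2/\pi$. Averaging over the classes gives alternative (ii).
\end{proof}

\end{document}
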